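\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{mainremarks}{Remarks}

\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
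\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\rT}{{}^{\mathrm t}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\Sp}{\mathrm{Sp}_2}
\newcommand{\sk}{\mathrm{skew}}
\newcommand{\Klim}{\mathrm{Klim}}
\newcommand{\Msk}{\mathrm{M}^{\sk}_k}
\newcommand{\Mhat}{\widehat{\mathbb{M}}_k}
\newcommand{\Lift}{\mathrm{Maass}^{\sk}_k}
\newcommand{\Eharm}{E^{\bbJ}_{3-k,1}}
\newcommand{\Eplus}{E^{\mathrm{J}\sk}_{k,1}}
\newcommand{\Eminus}{E^{\mathcal{J}\sk}_{2-k,1}}
\newcommand{\RJ}{\mathrm{R}^{\bbJ}_{3-k}}
\newcommand{\xiJ}{\xi^{\mathrm{J}}_{3-k}}

\title{The skew-Maa\ss\ lift via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract:}
Raum and Richter constructed a lift from harmonic Maa\ss-Jacobi forms of index~$1$ to skew-harmonic Maa\ss-Siegel forms of degree~$2$, and showed that it is an isomorphism between two lines spanned by Eisenstein series. We give a short proof of their theorem, based on a maximum principle, Abel's integral equation, and the Lipschitz summation formula. It needs neither multiplicity-one for Fourier coefficients nor a limit process of index~$0$ beyond the Siegel operator. It also shows that one of the two differential equations defining the target space is redundant.
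\\[.35em]
\textsf{\textbf{skew-Maa\ss\ lift $\cdot$ Kohnen limit process $\cdot$ Maa\ss-Siegel forms $\cdot$ maximum principle}}
\\[.15em]
\textsf{\textbf{MSC Primary: 11F46 $\cdot$ MSC Secondary: 11F30, 11F50}}
\par}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Maa\ss~\cite{Maa79}, Andrianov~\cite{And79}, and Zagier~\cite{Zag81} proved the Saito-Kurokawa conjecture by passing through Jacobi forms. The step that produces a Siegel modular form is the Maa\ss\ lift, which attaches to a holomorphic Jacobi form~$\phi$ of index~$1$ the function
\[
  \sum_{m \ge 0} (\phi | V_m)(\tau,z)\, \exp(2\pi i m \tau')
  \qquad\text{of}\qquad
  Z = \begin{psmatrix} \tau & z \\ z & \tau' \end{psmatrix}.
\]
A real-analytic Siegel modular form has Fourier-Jacobi terms of every index $m \in \ZZ$, and they do not factor in this way. Kohnen~\cite{Koh94} extracted Jacobi forms from those of Eisenstein series by letting $\Im\tau' \to \infty$. Bringmann, Raum, and Richter~\cite{BRR12} extended his limit process to harmonic Maa\ss-Siegel forms. Raum and Richter~\cite{RR19} then treated negative indices, inverted the process, and obtained the \emph{skew-Maa\ss\ lift}. It maps the space $\bbJ_{3-k,1}$ of harmonic Maa\ss-Jacobi forms onto the space $\Msk$ of skew-harmonic Maa\ss-Siegel forms. Here and below, $k>3$ is odd.

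Their proof uses the classification of skew-harmonic Fourier coefficients, which is carried out case by case and partly by computer algebra in~\cite{Maa53,BRR12,RR19}. It also uses Shimura's estimates~\cite{Shi82}, the Fourier expansions of several Jacobi-Eisenstein series, and special limit processes of index~$0$. Our aim is a proof that does without these tools. It has three key points.

The first is the bound $\dim \Msk \le 1$. Put $t = \det(\Im Z)/\Im\tau$. One entry of Maa\ss's matrix-valued Laplace operator contains no derivative in~$\tau$, and it satisfies a maximum principle on each Fourier-Jacobi term. For a form whose constant term vanishes, this says that the maximum of the $m$-th term, divided by an explicit function $g_m(t)$, is non-increasing in~$t$. We use this twice. For large~$t$ it yields Hecke's bound $O(t^{-k/2})$. For small~$t$ we have $g_m(t) \asymp t^{3/2-k}$, so the quotient starts at zero, and the form vanishes.

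The second is the injectivity of the Kohnen limit process. The vanishing of the limit forces a Gaussian average of each Fourier coefficient to vanish. That average is an Abel transform, and the Abel transform is injective. The signature of the Fourier index plays no role.

The third is to write the Eisenstein series $E^\sk_k$ in Pl\"ucker coordinates. One application of the Lipschitz formula then gives all Fourier-Jacobi terms of nonzero index, in a form from which their Hecke relations and their limits can be read off.

\begin{maintheorem}[The skew-Maa\ss\ lift, after Raum and Richter]
\label{thm:main}
Define $\xiJ$ by~\eqref{eq:operators}, $\Klim^{-1}_{k,\pm1}$ by Definition~\ref{def:inverse}, and $V_m$ by~\eqref{eq:Vm} and~\eqref{eq:V0}. For every $\phi \in \bbJ_{3-k,1}$ the series
\begin{equation}
\label{eq:lift}
  \Lift(\phi)
  :=
  \sum_{m=0}^\infty \Klim^{-1}_{k,-1}(\phi) \,\big|\, V_m
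  \;-\; 4\,(k-2)! \sum_{m=1}^\infty \Klim^{-1}_{k,1}\big(\xiJ\, \phi\big) \,\big|\, V_m
\end{equation}
converges absolutely and locally uniformly to an element of\/ $\Msk$. The resulting linear map $\bbJ_{3-k,1} \to \Msk$ is bijective, and
\[
  \Lift\big(\Eharm\big)
  =
  \frac{(-1)^{\frac{1-k}{2}}\, \Gamma(k-\frac12)\, \zeta(k)}{(2\pi)^k}\, E^\sk_k .
\]
Both spaces have dimension one, and $\Msk = \CC\, E^\sk_k$.
\end{maintheorem}

\begin{mainremarks}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item
Some formulas in the arXiv version of~\cite{RR19} conflict with properties that are stated for them and used in the proof there. We keep the properties, and list the differences in Section~\ref{ssec:conventions}. One of them affects~\eqref{eq:lift}. The factor $-4\,(k-2)!$ belongs to the normalization of $\xiJ$ given by its stated effect on $\Eharm$. For the unscaled operator $-2i y^{5/2-k}\partial_{\ov\tau}$ it must be replaced by $\Gamma(k-\frac32)/\sqrt\pi$.

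\item
We bound the dimension of the space $\Mhat \supseteq \Msk$ of~\cite{BRR12}, which is defined by the Laplace equation alone. Hence $\Mhat = \Msk$, and the additional hypothesis for $k>3$ in Theorem~1 of~\cite{BRR12} always holds.

\item
Lemma~\ref{la:elliptic} is a variant of a classical result (cf.~\cite[Theorem~31]{Maa64}), and Lemma~\ref{la:invariants} is due to Maa\ss~\cite{Maa53}. The Hecke relation in Proposition~\ref{prop:eisenstein} and the limits in Corollary~\ref{cor:limits} are obtained in~\cite{RR19} by following~\cite{Koh94}. Heim~\cite{Hei08} proved a related Hecke symmetry. Sums over isotropic vectors are the usual form of Eisenstein series on orthogonal groups; see~\cite{Kie21,Sch22} for their relation to lifts. Our Gaussian average is a concrete form of the pairing of Fourier-Jacobi terms with theta functions, as in~\cite{Ike94}. None of these statements is assumed here, and we use no result of~\cite{RR19}.

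\item
The paper~\cite{RR19} contains further results, such as the inverse limit process for cusp forms and explicit Fourier coefficients of $E^\sk_k$ of degenerate index. They are not part of Theorem~\ref{thm:main}, and we do not reprove them.
\end{enumerate}
\end{mainremarks}

Section~\ref{sec:elliptic} collects what we need in one variable. Sections~\ref{sec:siegel} and~\ref{sec:jacobi} bound the dimensions of the target and of the source. Section~\ref{sec:kohnen} treats the Kohnen limit process and the Eisenstein series. Section~\ref{sec:lift} deals with~$V_0$ and completes the proof.

\section{Elliptic modular forms}
\label{sec:elliptic}

Write $\tau = x+iy$ for a point of the upper half plane $\HS$, and $e(w) = \exp(2\pi i w)$. Let $\Gamma_\infty$ be the group of upper triangular matrices in $\SL(\ZZ)$. We abbreviate
\[
  \nu := k - \tfrac32, \qquad
  \beta_+ := k - \tfrac12, \qquad
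  \beta_- := \tfrac12, \qquad
  j(w) := |w|^{-1}\, \ov{w}^{\,1-k} .
\]
The function $j$ is multiplicative and even, and $\nu > k/2$.

\subsection{Confluent hypergeometric functions}

For $a>0$, $b>1$, and $s>0$, Kummer's functions
\[
  U(a,b,s) = \frac{1}{\Gamma(a)} \int_0^\infty e^{-s\sigma} \sigma^{a-1} (1+\sigma)^{b-a-1}\, d\sigma ,
  \qquad
  M(a,b,s) = \sum_{n\ge0} \frac{(a)_n}{(b)_n} \frac{s^n}{n!}
\]
are positive, and $U$ is decreasing in~$s$. By~\cite[\S\S13.2, 13.4, 13.7]{DLMF}, they solve the equation $sG'' + (b-s)G' = aG$, and
\begin{equation}
\label{eq:asymptotics}
  U \asymp s^{1-b} \quad (s \to 0), \qquad\quad
  U \sim s^{-a}, \quad M \asymp s^{a-b} e^s \quad (s \to \infty).
\end{equation}
Hence, for $\mu>0$, the functions $e^{-\mu t} U(a,b,2\mu t)$ and $e^{-\mu t} M(a,b,2\mu t)$ are a basis of the solutions of
\begin{equation}
\label{eq:ode}
  t g'' + b g' = \mu\, (\mu t + 2a - b)\, g .
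\end{equation}

Set
\[
  \psi_\pm(\tau) := U(\beta_\pm, k, 4\pi y)\, e^{-2\pi y}\, e(\pm x),
  \qquad
  \rho_\pm := \frac{(-1)^{\frac{k-1}{2}} (2\pi)^k}{\Gamma(\beta_\mp)} .
\]
The Lipschitz formula states that, with a constant $\rho_0$,
\begin{equation}
\label{eq:lipschitz}
  \sum_{h \in \ZZ} j(\tau + h)
  =
  \rho_0\, y^{1-k} + \sum_\pm \rho_\pm \sum_{l \ge 1} l^{k-1} \psi_\pm(l\tau) .
\end{equation}
This is Poisson summation. To obtain the Fourier transform, insert the integral $(-i\tau)^{-\alpha} = (2\pi)^\alpha \Gamma(\alpha)^{-1} \int_0^\infty \sigma^{\alpha-1} e(\sigma\tau)\, d\sigma$ and its conjugate into $j(\tau) = i^{k-1} (-i\tau)^{-\beta_-} (i\ov\tau)^{-\beta_+}$.

\subsection{A vanishing lemma}

The next lemma serves for both Siegel and Jacobi forms. Its proof is also the model for that of Proposition~\ref{prop:dimension}. Put
\[
  \Delta_{\alpha,\beta}
  := 4y\, \partial_\tau \partial_{\ov\tau} + 2i\beta\, \partial_\tau - 2i\alpha\, \partial_{\ov\tau}
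  = y(\partial_x^2 + \partial_y^2) + (\alpha+\beta)\, \partial_y + i(\beta-\alpha)\, \partial_x .
\]

\begin{lemma}
\label{la:elliptic}
Let $\alpha,\beta>0$ with $\kappa := \alpha+\beta > 2$. Let $f : \HS \to \CC^N$ be smooth, with $\Delta_{\alpha,\beta} f = 0$ and $f(\tau+4) = f(\tau)$. Assume that $y^{\kappa/2} |f|$ is $\SL(\ZZ)$-invariant and grows at most polynomially as $y\to\infty$. Then $f(i\infty) := \lim_{y\to\infty} f(\tau)$ exists, and it vanishes only if $f=0$.
\end{lemma}

\begin{proof}
The Fourier coefficient of index $0 \ne n \in \frac14\ZZ$ solves~\eqref{eq:ode} with $\mu = 2\pi|n|$ and $b = \kappa$, where $a = \beta$ if $n>0$ and $a=\alpha$ if $n<0$. By the growth condition it is a constant vector times $e^{-\mu y} U(a,\kappa,2\mu y)$. The coefficient of index~$0$ is $f_\infty + f_* y^{1-\kappa}$ with constant vectors $f_\infty$ and~$f_*$. Since $U$ decreases and the coefficients are bounded at $y=1$, we get $f = f_\infty + O(y^{1-\kappa})$ as $y \to \infty$.

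If $f_\infty = 0$, then $y^{\kappa/2}|f|$ is bounded on the standard fundamental domain, hence on~$\HS$. So each Fourier coefficient is $O(y^{-\kappa/2})$ as $y\to0$. By~\eqref{eq:asymptotics}, a nonzero one has the larger order~$y^{1-\kappa}$. Thus $f=0$.
\end{proof}

\section{Harmonic Maa\ss-Siegel forms of degree 2}
\label{sec:siegel}

\subsection{Preliminaries}

\paragraph{Coordinates and slash action.}
We write points of the Siegel upper half space $\HS^{(2)}$ as $Z = X+iY = (\tau,z,\tau')$, with $z = u+iv$ and $\tau' = x'+iy'$. Set
\[
  t := y' - v^2/y = \det(Y)/y .
\]
Then $(\tau,z,x',t)$ identifies $\HS^{(2)}$ with $\HS \times \CC \times \RR \times \RR_{>0}$. The skew slash action of $g = \begin{psmatrix} A & B \\ C & D \end{psmatrix} \in \Sp(\RR)$ is $(F|g)(Z) := j(\det(CZ+D))\, F(gZ)$.

The embedded Jacobi group is generated by $\SL(\ZZ)$, acting by
\begin{equation}
\label{eq:sl2}
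  (F|\gamma)(Z) = j(c\tau+d)\, F\Big( \gamma\tau,\ \frac{z}{c\tau+d},\ \tau' - \frac{cz^2}{c\tau+d} \Big),
  \qquad \gamma = \begin{psmatrix} a & b \\ c & d \end{psmatrix},
\end{equation}
and by the Heisenberg substitutions
\begin{equation}
\label{eq:heisenberg}
  Z \longmapsto \big( \tau,\ z + \lambda\tau + \lambda',\ \tau' + 2\lambda z + \lambda^2\tau + \lambda'' \big)
\end{equation}
with integral $\lambda,\lambda',\lambda''$, whose automorphy factor is~$1$. All of these preserve~$t$. For fixed $\tau$ and~$t$, the space of all $(z,x')$ is compact modulo the Heisenberg substitutions. If $F$ is invariant under them, we write $\|F\|_{\tau,t}$ for the maximum of $|F|$ on this space.

\paragraph{Harmonic forms.}
Let $\partial_X = \begin{psmatrix} \partial_x & \partial_u/2 \\ \partial_u/2 & \partial_{x'} \end{psmatrix}$, and define $\partial_Y$ likewise. Maa\ss's Laplace operator of type $(\frac12,k-\frac12)$ is $\Omega^\sk_k = -Y\cD$, where
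\begin{equation}
\label{eq:D}
  \cD := (\partial_X + i\partial_Y)\, Y\, (\partial_X - i\partial_Y) + k\,\partial_Y + i(k-1)\,\partial_X
\end{equation}
and the derivatives do not act on the middle factor~$Y$. Its kernel is stable under the slash action of $\Sp(\RR)$~\cite{Maa53}. A function has \emph{moderate growth} if, for each $\epsilon>0$, it is bounded by a polynomial in $\tr(Y)$ on the set $Y \ge \epsilon I$.

\begin{definition}
Let $\Mhat$ be the space of smooth, $\Sp(\ZZ)$-invariant functions $F$ of moderate growth with $\cD F = 0$. The space $\Msk$ of skew-harmonic Maa\ss-Siegel forms is the kernel of $\partial_\tau\partial_{\tau'} - \frac14\partial_z^2$ on~$\Mhat$.
\end{definition}

Let $\Gamma^{(2)}_\infty \subset \Sp(\ZZ)$ be defined by $C=0$. The Eisenstein series
\[
  E := E^\sk_k := \sum_{\Gamma^{(2)}_\infty \backslash \Sp(\ZZ)} j\big(\det(CZ+D)\big)
\]
converges absolutely and locally uniformly, and is bounded on each set $Y \ge \epsilon I$. It lies in~$\Msk$, since both differential equations are covariant and hold for the constant function. For these standard facts see~\cite{Maa53} and~\cite[Propositions~1 and~2]{BRR12}.

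\paragraph{Fourier-Jacobi terms.}
An \emph{abstract Fourier-Jacobi term} of index $m\in\ZZ$ is a smooth function $\Phi(Z) = \widehat\Phi(\tau,z,y')\, e(mx')$ of moderate growth that is invariant under the embedded Jacobi group and satisfies $\cD\Phi=0$. Every $F \in \Mhat$ is the absolutely and locally uniformly convergent sum of the abstract Fourier-Jacobi terms
\[
  F_m(Z) := \int_0^1 F(\tau,z,\tau'+s)\, e(-ms)\, ds ,
  \qquad\text{and}\qquad
  \|F_m\|_{\tau,t} \le \|F\|_{\tau,t} .
\]
To compute $\|F\|_{\tau,t}$ we may assume $|v| \le y/2$. Then $\tr(Y) \le \frac54(y+t)$, and the eigenvalues of $Y$ are at least $yt/\tr(Y)$. So $\|F\|_{\tau,t}$ is bounded by a polynomial in $y+t$ as long as $y$ and $t$ stay away from~$0$.

\subsection{The differential equations}

The bottom-right entry of~\eqref{eq:D} is
\[
  \cD_{22} = y'(\partial_{x'}^2 + \partial_{y'}^2) + v(\partial_u\partial_{x'} + \partial_v\partial_{y'}) + \tfrac y4 (\partial_u^2 + \partial_v^2) + k\,\partial_{y'} + i(k-1)\,\partial_{x'} ,
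\]
and $\cD_{11}$ arises from it by exchanging $\tau$ and~$\tau'$. The derivative in $v$ at fixed $t$ is $\partial_v + \frac{2v}{y}\partial_{y'}$. Hence, in the coordinates $(\tau,z,x',t)$, the equation $\cD_{22}\Phi=0$ for a term of index~$m$ reads
\begin{equation}
\label{eq:radial}
  t\, \partial_t^2 \Phi + (k-\tfrac12)\, \partial_t \Phi + \cL \Phi
  = \big( 4\pi^2 m^2 t + 2\pi m (k-1) \big)\, \Phi ,
\end{equation}
where
\[
  \cL := \frac y4 \Big( \partial_v^2 + \big( \partial_u + \tfrac{2v}{y}\, \partial_{x'} \big)^2 \Big).
\]
The off-diagonal entries are needed only in the following lemma. For a real symmetric matrix $T$ we write $e(TX) := e(\tr(TX))$.

\begin{lemma}
\label{la:invariants}
If $T \ne 0$ and $\cD\big( c(Y)\, e(TX) \big) = 0$, then $c(Y)$ depends only on $\tr(TY)$ and $\det(Y)$.
\end{lemma}

\begin{proof}
Let $B = \partial_Y c$. The antisymmetric part of the equation is $2\pi(TYB - BYT) = 0$. So $TYB$ is symmetric, and $\tr(JTYB) = 0$ for $J = \begin{psmatrix} 0 & -1 \\ 1 & 0 \end{psmatrix}$. This says that $c$ is invariant under $Y \mapsto QY\,\rT Q$ for $Q \in \exp(\RR JT)$, which is the identity component of the orthogonal group of $T$ in $\SL(\RR)$. The orbits of this group are the common level sets of $\tr(TY)$ and $\det(Y)$. Indeed, after a change of basis $\pm T$ is $\begin{psmatrix} 1 & 0 \\ 0 & 1 \end{psmatrix}$, $\begin{psmatrix} 0 & 0 \\ 0 & 1 \end{psmatrix}$, or $\begin{psmatrix} 0 & 1 \\ 1 & 0 \end{psmatrix}$, and the group consists of the rotations, the upper unipotent matrices, or the positive diagonal matrices in $\SL(\RR)$.
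\end{proof}

\subsection{A maximum principle}

Define $g_0(t) := t^{-\nu}$ and
\[
  g_m(t) := e^{-2\pi|m|t}\, U\big( \beta_\pm - \tfrac14,\ k-\tfrac12,\ 4\pi|m|t \big)
  \qquad\text{for } \pm m > 0 .
\]
As $\beta_\pm > \frac14$, these functions are positive, and $g_m(t) \asymp t^{-\nu}$ as $t \to 0$.

\begin{lemma}
\label{la:maximum}
Let $\Phi$ be an abstract Fourier-Jacobi term of index~$m$, and fix~$\tau$. If $m=0$, assume that $\|\Phi\|_{\tau,t} \to 0$ as $t\to\infty$. Then $\|\Phi\|_{\tau,t} / g_m(t)$ is a non-increasing function of $t>0$.
\end{lemma}

\begin{proof}
Let $\tilde g_0 := 1$. For $m\ne0$, let $\tilde g_m$ be $g_m$ with $M$ in place of~$U$. By~\eqref{eq:ode}, or directly if $m=0$, both $g_m$ and $\tilde g_m$ solve the equation~\eqref{eq:radial}, whose coefficients are real. In all cases $\|\Phi\|_{\tau,t} = o(\tilde g_m(t))$ as $t \to \infty$. Fix $t_0, \epsilon > 0$ and $\eta \in \CC$ with $|\eta|=1$, and put
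\[
  h := \frac{\|\Phi\|_{\tau,t_0}}{g_m(t_0)}\, g_m + \epsilon\, \tilde g_m ,
  \qquad
  G := \frac{\Re(\eta\Phi)}{h} .
\]
Then $G \le 1$ at $t=t_0$ and at every sufficiently large $t = t_1$, and $G$ is annihilated by
\[
  t\,\partial_t^2 + \big( k - \tfrac12 + 2t h'/h \big)\, \partial_t + \cL .
\]
For large $K$ this operator maps $e^{Kt}$ to a function that is positive on $[t_0,t_1]$. At an interior maximum of a real function its value is $\le 0$, because $\cL$ is a sum of squares of real vector fields. So for every $\epsilon'>0$ the maximum of $G + \epsilon' e^{Kt}$ over $t_0 \le t \le t_1$, which exists by compactness, is attained at $t_0$ or~$t_1$. It follows that $G \le 1$ for all $t \ge t_0$. Now vary $\eta$ and let $\epsilon\to0$.
\end{proof}

\subsection{The dimension bound}

We first need the Siegel operator.

\begin{lemma}
\label{la:siegel-operator}
Let $F \in \Mhat$. As $t \to \infty$ with $\tau$ fixed, $F_0$ converges uniformly in $z$ to a value~$f(\tau)$. The function $f$ satisfies the hypotheses of Lemma~\ref{la:elliptic} with $(\alpha,\beta) = (\frac12, k-\frac12)$.
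\end{lemma}

\begin{proof}
For fixed $\tau$ and $t$, expand $F_0$ into characters of the torus $\CC/(\ZZ\tau+\ZZ)$, on which $\cL = \frac y4(\partial_u^2 + \partial_v^2)$. By~\eqref{eq:radial}, the coefficient of a nontrivial character solves $tg'' + (\nu+1)g' = \mu g$ for some $\mu>0$. This equation has the Bessel solutions $t^{-\nu/2} K_\nu(2\sqrt{\mu t})$ and $t^{-\nu/2} I_\nu(2\sqrt{\mu t})$. Polynomial growth excludes the second, and the first decreases to~$0$. The expansion converges absolutely at $t=1$, so the total contribution of the nontrivial characters tends to $0$ uniformly.

The coefficient of the trivial character is $f(\tau) + f_*(\tau)\, t^{-\nu}$ for some $f$ and~$f_*$. This proves the convergence. Taking $t=1$ and $t=2$, we see that $f$ and $f_*$ are smooth and of polynomial growth. The function $f + f_* t^{-\nu}$ is the average of $F$ over the substitutions~\eqref{eq:heisenberg} with $(\lambda,\lambda',\lambda'') \in [0,1]^3$, so $\cD_{11}$ annihilates it. At $v=0$ this gives $\Delta_{\frac12,k-\frac12} f = O(y'^{\,-\nu})$ for fixed~$\tau$, whence $\Delta_{\frac12,k-\frac12} f = 0$. Finally, \eqref{eq:sl2} for $F_0$ at $z=0$ yields $j(c\tau+d) f(\gamma\tau) = f(\tau)$.
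\end{proof}

\begin{proposition}
\label{prop:dimension}
We have $\dim \Mhat \le 1$.
\end{proposition}

\begin{proof}
We show that the linear form $F \mapsto f(i\infty)$ is injective. If $f(i\infty)=0$, then $f=0$ by Lemma~\ref{la:elliptic}, so Lemma~\ref{la:maximum} applies to every~$F_m$. For $m \ne 0$ we have $g_m(t) \le e^{-\pi|m|t} g_m(t/2)$, since $U$ decreases. Summing over $m$, we find
\begin{equation}
\label{eq:halving}
  \|F\|_{\tau,t} \le \big( 2^{-\nu} + 3e^{-\pi t} \big)\, \|F\|_{\tau,t/2}
  \qquad\text{for } t \ge 1 .
\end{equation}

Let $\min(Y)$ be the minimum on $\ZZ^2\setminus\{0\}$ of the quadratic form $y(n_1 + \frac vy n_2)^2 + t n_2^2$ given by~$Y$. Clearly $\min(Y) \ge \min\{y,t\}$. Let $S(\delta)$ be the supremum of $|F(Z)|$ over all $Z$ with $\det(Y) = \delta$ and $\min(Y) \ge \frac12$. Since $F$ is invariant under $Z \mapsto QZ\,\rT Q$ for $Q \in \GL(\ZZ)$, it suffices to consider reduced $Y$, for which $2|v| \le y \le y'$. By compactness, $S$ is bounded for $\delta \le 2$.

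Let $\delta \ge 2$. A reduced $Y$ as above has $y \ge \frac12$ and $t \ge \frac34 y$, hence $t^2 \ge \frac34\delta > 1$. The points that occur on the right of~\eqref{eq:halving} then have determinant $\delta/2$ and minimum at least~$\frac12$. Therefore
\[
  \delta^\nu S(\delta) \le \big( 1 + 3 \cdot 2^\nu e^{-\sqrt\delta} \big)\, (\delta/2)^\nu S(\delta/2) .
\]
The product $\prod_{n\ge1} \big(1 + 3\cdot 2^\nu \exp(-2^{n/2})\big)$ converges, so iteration gives $S(\delta) = O(\delta^{-\nu})$.

By Siegel's reduction theory~\cite[Chapter~I]{Kli90}, every $\Sp(\ZZ)$-orbit contains a point with $Y$ reduced and $\min(Y) \ge \sqrt3/2$. As $\nu > k/2$, the invariant function $\det(Y)^{k/2}|F|$ is thus bounded on $\HS^{(2)}$. For fixed $\tau$ and $m$ this gives
\[
  \|F_m\|_{\tau,t} / g_m(t) = O\big(t^{\nu - k/2}\big) \longrightarrow 0
  \qquad\text{as } t \to 0 .
\]
The left side is non-negative and non-increasing in $t$, so it vanishes identically. Hence $F=0$.
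\end{proof}

\section{Jacobi forms}
\label{sec:jacobi}

\subsection{Preliminaries}

All Jacobi forms below have index~$1$; see~\cite{EZ85} for the classical theory. For $\alpha-\beta \in 2\ZZ$, the slash action of \emph{type} $(\alpha,\beta)$ is the usual Jacobi slash action with the weight factor $(c\tau+d)^{-\alpha}(c\ov\tau+d)^{-\beta}$. Let $\bbL := 8\pi i\, \partial_\tau - \partial_z^2$ be the heat operator.

\begin{definition}
\label{def:jacobi}
The space $\bbJ_{3-k,1}$ consists of the smooth functions $\phi$ on $\HS\times\CC$, holomorphic in~$z$, such that
\begin{enumerate}[label=(\roman*)]
\item $\phi$ is invariant under the Jacobi group $\SL(\ZZ) \ltimes \ZZ^2$ in type $(3-k,0)$;
\item $\bbL\big( y^{\frac52-k}\, \partial_{\ov\tau}\phi \big) = 0$;
\item for all $\lambda,\lambda' \in \QQ$, the function $e(\lambda^2\tau)\, \phi(\tau,\lambda\tau+\lambda')$ grows at most polynomially as $y\to\infty$.
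\end{enumerate}
\end{definition}

Condition~(ii) is the Casimir equation of~\cite{BR10} for functions holomorphic in~$z$. On such functions, multiplication by $y^s$ shifts the type by $(-s,-s)$, and $\partial_{\ov\tau}$ is covariant from type $(\alpha,0)$ to $(\alpha,2)$. The heat operator is covariant from $(\frac12,\beta)$ to $(\frac52,\beta)$; this is the identity of~\cite[\S3]{EZ85}, on which an antiholomorphic factor has no effect. We define
\begin{equation}
\label{eq:operators}
\begin{gathered}
  \RJ := \frac{1}{(k-2)!} \Big( \frac{y^2}{4\pi}\, \bbL \Big)^{k-2} \circ y^{\frac52-k} ,
  \\
  \xi_0 := -2i\, y^{\frac52-k}\, \partial_{\ov\tau} ,
  \qquad
  \xiJ := -\frac{\Gamma(k-\frac32)}{4\sqrt\pi\, (k-2)!}\, \xi_0 .
\end{gathered}
\end{equation}
Then $\RJ$ and $\xi_0$ are covariant from type $(3-k,0)$ to the types $(\frac12,\frac32-k)$ and $(\frac12,k-\frac12)$, respectively. Since $\frac{y^2}{4\pi}\bbL\, y^s = s y^{s+1}$, we have $\RJ\, y^\nu = y^{k-1}$. Moreover, $\xi_0\, y^\nu = \nu$.

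\subsection{Eisenstein series}

From now on, sums over $\gamma = \begin{psmatrix} a & b \\ c & d \end{psmatrix}$ run through a fixed system of representatives of $\Gamma_\infty \backslash \SL(\ZZ)$, and sums over $\lambda$ run through~$\ZZ$. Put
\[
  \omega_{\gamma,\lambda} := \lambda^2\, \gamma\tau + \frac{2\lambda z - cz^2}{c\tau+d} ,
  \qquad
  y_\gamma := \frac{y}{|c\tau+d|^2} ,
  \qquad
  v_\gamma := \Im \frac{z}{c\tau+d} .
\]
Because the substitution in~\eqref{eq:sl2} preserves $t$, we have
\begin{equation}
\label{eq:imaginary}
  \Im(\tau' + \omega_{\gamma,\lambda}) = t + y_\gamma\, (\lambda + v_\gamma/y_\gamma)^2 .
\end{equation}
The Jacobi-Eisenstein series attached to $y^\nu$, $y^{k-1}$, and $1$ in the three types above are
\begin{gather*}
  \Eharm := \sum_{\gamma,\lambda} y_\gamma^\nu\, (c\tau+d)^{k-3}\, e(\omega_{\gamma,\lambda}) ,
  \\
  \Eminus := y^{k-1} \sum_{\gamma,\lambda} \ov{j(c\tau+d)}\, e(\omega_{\gamma,\lambda}) ,
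  \qquad
  \Eplus := \sum_{\gamma,\lambda} j(c\tau+d)\, e(\omega_{\gamma,\lambda}) .
\end{gather*}
Up to a power of $y$ they have the same majorant. By~\eqref{eq:imaginary} it satisfies
\begin{equation}
\label{eq:majorant}
  \sum_{\gamma,\lambda} |c\tau+d|^{-k}\, |e(\omega_{\gamma,\lambda})|
  \le e^{2\pi v^2/y} \sum_\gamma |c\tau+d|^{-k} \big( 1 + y^{-\frac12} |c\tau+d| \big) ,
\end{equation}
and it converges locally uniformly since $k>3$. This bound shows that $\Eharm$ satisfies~(iii). It also shows that for $z=0$ and $y \to \infty$ only the term $c=\lambda=0$ survives:
\begin{equation}
\label{eq:leading}
  y^{-\nu} \Eharm(iy,0) \longrightarrow 1 ,
  \qquad
  y^{1-k} \Eminus(iy,0) \longrightarrow 1 .
\end{equation}
We may differentiate termwise. Indeed, apart from locally bounded factors this only introduces powers of $\lambda/(c\tau+d)$, which the Gaussian in $\lambda$ absorbs. Covariance now gives $\xi_0 \Eharm = \nu \Eplus$ and $\bbL \Eplus = 0$, so that $\Eharm \in \bbJ_{3-k,1}$. It also gives
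\begin{equation}
\label{eq:images}
  \RJ\, \Eharm = \Eminus ,
  \qquad
  -4\,(k-2)!\; \xiJ\, \Eharm = \frac{\Gamma(k-\frac12)}{\Gamma(\frac12)}\, \Eplus = \frac{\rho_+}{\rho_-}\, \Eplus .
\end{equation}

\begin{proposition}
\label{prop:jacobi}
The space $\bbJ_{3-k,1}$ has dimension one and is spanned by $\Eharm$.
\end{proposition}

\begin{proof}
By~\eqref{eq:leading}, $\Eharm \ne 0$. Any $\phi \in \bbJ_{3-k,1}$ has a theta decomposition~\cite[\S5]{EZ85}
\[
  \phi = h_0(\tau)\, \theta_0 + h_1(\tau)\, \theta_1 ,
  \qquad
  \theta_n(\tau,z) := \sum_{r \equiv n \ (\mathrm{mod}\ 2)} e\big( \tfrac14 r^2\tau + rz \big) .
\]
Here $h = (h_0,h_1)$ is smooth and transforms in weight $\frac52-k$ with unitary matrices. In particular, $h(\tau+1) = (h_0(\tau), -i h_1(\tau))$. Condition~(iii) for $\lambda \in \{0,\frac12\}$ and $\lambda'=0$ bounds $h_0\theta_0 + h_1\theta_1$ and $h_0\theta_1 + h_1\theta_0$ at $z=0$. Since $\theta_0(\tau,0) \to 1$ and $\theta_1(\tau,0) \to 0$, the function $h$ grows at most polynomially.

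Put $f := y^{-\nu} h$. Then $y^{(\nu+1)/2}|f|$ is $\SL(\ZZ)$-invariant. As $\bbL\theta_n=0$, condition~(ii) says that
\[
  0 = 4\, \partial_\tau \big( y^{1-\nu}\, \partial_{\ov\tau} h \big) = \Delta_{1,\nu} f .
\]
By Lemma~\ref{la:elliptic}, the vector $f(i\infty)$ determines~$\phi$. Its second entry vanishes, because $h_1(\tau+1) = -i h_1(\tau)$.
\end{proof}

\section{The Kohnen limit process}
\label{sec:kohnen}

Only the indices $\pm1$ are needed. For an abstract Fourier-Jacobi term $\Phi$ of index $1$ or $-1$, respectively, set
\begin{equation}
\label{eq:klim}
\begin{aligned}
  \Klim_{k,1}(\Phi)(\tau,z) &:= \lim_{y'\to\infty} (4\pi y')^{k-\frac12}\, e(-\tau')\, \Phi(Z) ,
  \\
  \Klim_{k,-1}(\Phi)(\tau,z) &:= y^{k-1} \lim_{y'\to\infty} (4\pi y')^{\frac12}\, e(-\tau')\, \Phi(-\ov Z) ,
\end{aligned}
\end{equation}
whenever the limit exists locally uniformly in $(\tau,z)$. We write $[n,r,m] := \begin{psmatrix} n & r/2 \\ r/2 & m \end{psmatrix}$, and we denote the coefficient of $e(TX)$ in $\Phi$ by $c(\Phi;T;Y)$.

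\subsection{Injectivity}

\begin{proposition}
\label{prop:injective}
Let $\Phi$ be an abstract Fourier-Jacobi term of index $\pm1$ with $\Klim_{k,\pm1}(\Phi)=0$. Then $\Phi=0$.
\end{proposition}

\begin{proof}
Let $T = [n,r,\pm1]$ and $c(Y) = c(\Phi;T;Y)$. As coordinates for $Y$ we use $y$, $t$, and $w := \sqrt y\, (v/y \pm r/2)$.

Fix $y$ first. By invariance, $\Phi$ is determined by its values for $(x,z,x')$ in a compact set, on which $y'-t$ is bounded. The hypothesis therefore gives $c = o(t^{-\beta_\pm} e^{-2\pi t})$ as $t\to\infty$, uniformly in~$w$. The derivatives in $t$ and $v$ commute with~\eqref{eq:heisenberg}. So $c$ and its derivatives in $t$ and $w$ are bounded in~$w$, locally uniformly in~$t$.

On $c$, the operator $\cL$ acts as $\frac14\partial_w^2 - 4\pi^2w^2$, which multiplies $e^{-2\pi w^2}$ by~$-\pi$. Integrating~\eqref{eq:radial} by parts against this Gaussian, we find that
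\[
  g(t) := \int_\RR c\, e^{-2\pi w^2}\, dw
  \qquad\text{satisfies}\qquad
  tg'' + (k-\tfrac12) g' = \big( 4\pi^2 t \pm 2\pi(k-1) + \pi \big) g .
\]
This is~\eqref{eq:ode} with $\mu = 2\pi$, $a = \beta_\pm$, and $b = k-\frac12$. Since $g = o(t^{-\beta_\pm} e^{-2\pi t})$, it follows from~\eqref{eq:asymptotics} that $g=0$. This holds for every~$y$.

Now fix $\delta = \det(Y) = yt$ instead. We have
\[
  s := \pm\tr(TY) = s_0 + w^2 ,
  \qquad\text{where}\qquad
  s_0 := \det(T)\, y + \delta/y .
\]
As $y$ varies, $s_0$ runs through an interval $I$ that is unbounded above, so $I$ is also the range of~$s$. By Lemma~\ref{la:invariants}, $c(Y)\, e^{-2\pi s} = p(s)$ for a function $p$ on~$I$. On each half line $[s_0,\infty)$ it is continuous and decays exponentially. The vanishing of $g$ says that $\int_\RR p(s_0+w^2)\, dw = 0$ for all $s_0 \in I$. Following Abel, we integrate once more:
\[
  0 = \iint_{\RR^2} p(s_0 + w_1^2 + w_2^2)\, dw_1\, dw_2 = \pi \int_{s_0}^\infty p(s)\, ds
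  \qquad\text{for all } s_0 \in I .
\]
Thus $p=0$. As $\delta$ and $T$ were arbitrary, $\Phi=0$.
\end{proof}

\subsection{The Fourier-Jacobi expansion of the Eisenstein series}

The action~\eqref{eq:sl2} extends to a right action of the integral matrices $P = \begin{psmatrix} a & b \\ c & d \end{psmatrix}$ of determinant $m>0$, by
\[
  (\Phi|P)(Z) := j(c\tau+d)\, \Phi\Big( P\tau,\ \frac{mz}{c\tau+d},\ m\tau' - \frac{mcz^2}{c\tau+d} \Big) .
\]
Let $\mathcal R_m$ be the set of all $\begin{psmatrix} l & b \\ 0 & q \end{psmatrix}$ with $lq=m$ and $0 \le b < q$. For $m \ge 1$, the Hecke operator $V_m$ is
\begin{equation}
\label{eq:Vm}
  \Phi | V_m := m^{k-1} \sum_{P \in \mathcal R_m} \Phi|P
  = \sum_{lq=m} \frac{l^{k-1}}{q} \sum_{b=0}^{q-1} \Phi\Big( \frac{l\tau+b}{q},\ lz,\ m\tau' \Big) .
\end{equation}

\begin{proposition}
\label{prop:eisenstein}
The Fourier-Jacobi terms of $E$ satisfy
\[
  E_{\pm1} = \frac{\rho_\pm}{\zeta(k)} \sum_{\gamma,\lambda} j(c\tau+d)\, \psi_\pm(\tau' + \omega_{\gamma,\lambda})
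  \qquad\text{and}\qquad
  E_{\pm m} = E_{\pm1} | V_m \quad (m \ge 1).
\]
\end{proposition}

\begin{proof}
The row space of $(C\ D)$ identifies $\Gamma^{(2)}_\infty \backslash \Sp(\ZZ)$ with the set of Lagrangian planes in~$\QQ^4$. The $2\times2$ minors $p_{12},\dots,p_{34}$ of $(C\ D)$ are coprime. They are the Pl\"ucker coordinates of the plane, and are subject only to the Pl\"ucker relation $p_{12}p_{34} - p_{13}p_{24} + p_{14}p_{23} = 0$ and the Lagrangian condition $p_{13} + p_{24} = 0$. Put $(a_1,b_1,c_1,d_1,\lambda) := (p_{14}, p_{34}, p_{12}, -p_{23}, p_{24})$. Then the cosets correspond bijectively to the primitive integral solutions of $a_1d_1 - b_1c_1 = \lambda^2$ up to sign, and
\begin{equation}
\label{eq:pluecker}
  \det(CZ+D) = (c_1\tau + d_1)\, \tau' - c_1 z^2 + 2\lambda z + a_1\tau + b_1 .
\end{equation}
Multiplying $E$ by $\zeta(k)$ extends the sum to all nonzero solutions up to sign.

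The terms with $c_1=d_1=0$ do not involve $\tau'$ and contribute only to~$E_0$. Every other solution can be written, for exactly one choice of sign and in exactly one way, as
\[
  \begin{pmatrix} a_1 & b_1 \\ c_1 & d_1 \end{pmatrix}
  = \begin{pmatrix} \lambda^2/q & h \\ 0 & q \end{pmatrix} \gamma ,
  \qquad q \ge 1, \quad q \mid \lambda^2, \quad h \in \ZZ ,
\]
with $\gamma$ among our representatives. By~\eqref{eq:pluecker} and~\eqref{eq:sl2}, the corresponding term is
\[
  j(\sigma_{q,\lambda} + h) \,\big|\, \gamma ,
  \qquad\text{where}\qquad
  \sigma_{q,\lambda} := q^{-1} \big( \lambda^2\tau + 2\lambda q z + q^2\tau' \big) \in \HS .
\]
We sum over $h$ by~\eqref{eq:lipschitz}. The function $\psi_\pm(l\sigma_{q,\lambda})$ has index $\pm lq$, and $\gamma$ preserves the index. Termwise integration over $x'$ therefore gives
\[
  \zeta(k)\, E_{\pm m} = \rho_\pm \sum_\gamma \Theta_{\pm m} \big| \gamma ,
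  \qquad
  \Theta_{\pm m} := \sum_{lq=m} l^{k-1} \sum_{\lambda \,:\, q \mid \lambda^2} \psi_\pm(l \sigma_{q,\lambda}) ,
\]
with absolute convergence. For $m=1$ this is the first claim.

Insert $\Theta_{\pm1} = \sum_\lambda \psi_\pm(\lambda^2\tau + 2\lambda z + \tau')$ into~\eqref{eq:Vm}. The term indexed by $(l,q,b,\lambda)$ contains $e(\pm\lambda^2 b/q)\, \psi_\pm(l\sigma_{q,\lambda})$, and the average over $b$ imposes $q \mid \lambda^2$. So $\Theta_{\pm1}|V_m = \Theta_{\pm m}$. Finally, $\Theta_{\pm1}$ is $\Gamma_\infty$-invariant. As $\gamma$ and $P \in \mathcal R_m$ vary, the products $P\gamma$ form a system of representatives of $\Gamma_\infty \backslash \{\text{integral matrices of determinant } m\}$, and so do the products~$\gamma P$. Hence $V_m$ may be interchanged with the sum over~$\gamma$, which proves the second claim.
\end{proof}

\begin{corollary}
\label{cor:limits}
We have
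\[
  \Klim_{k,1}(E_1) = \frac{\rho_+}{\zeta(k)}\, \Eplus ,
  \qquad
  \Klim_{k,-1}(E_{-1}) = \frac{\rho_-}{\zeta(k)}\, \Eminus .
\]
\end{corollary}

\begin{proof}
Replacing $C$ by $-C$ shows that $E(-\ov Z) = \ov{E(Z)}$, hence $E_{-1}(-\ov Z) = \ov{E_{-1}(Z)}$. With $\omega = \omega_{\gamma,\lambda}$, the functions $\psi_+(\tau'+\omega)$ and $\ov{\psi_-(\tau'+\omega)}$ are equal to
\[
  e(\tau')\, e(\omega)\, U\big( \beta_\pm, k, 4\pi \Im(\tau'+\omega) \big) .
\]
After multiplication by $(4\pi y')^{\beta_\pm}$, the last factor tends to~$1$ by~\eqref{eq:asymptotics}. By~\eqref{eq:imaginary} it is then at most $(4\pi y')^{\beta_\pm} U(\beta_\pm,k,4\pi t)$, which is independent of $\gamma$ and $\lambda$ and stays bounded. Both statements are locally uniform in $(\tau,z)$. Dominated convergence with the majorant~\eqref{eq:majorant} finishes the proof.
\end{proof}

\subsection{The inverse Kohnen limit processes}

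\begin{definition}
\label{def:inverse}
For $\phi \in \bbJ_{3-k,1}$, let $\Klim^{-1}_{k,-1}(\phi)$ be the abstract Fourier-Jacobi term of index $-1$ with Kohnen limit $\RJ\,\phi$. Let $\Klim^{-1}_{k,1}(\xiJ\,\phi)$ be the one of index $1$ with Kohnen limit $\xiJ\,\phi$.
\end{definition}

These terms are unique by Proposition~\ref{prop:injective}, and hence linear in~$\phi$. By Proposition~\ref{prop:jacobi}, it suffices to exhibit them for $\phi = \Eharm$. Corollary~\ref{cor:limits} and~\eqref{eq:images} do so:
\begin{equation}
\label{eq:inverse}
  \Klim^{-1}_{k,-1}\big(\Eharm\big) = \frac{\zeta(k)}{\rho_-}\, E_{-1} ,
  \qquad
  -4\,(k-2)!\; \Klim^{-1}_{k,1}\big(\xiJ\,\Eharm\big) = \frac{\zeta(k)}{\rho_-}\, E_1 .
\end{equation}

\section{The Maa\ss\ lift of harmonic Maa\ss-Jacobi forms}
\label{sec:lift}

\subsection{The Hecke operator $V_0$}

Let $\Phi = \Klim^{-1}_{k,-1}(\phi)$ with $\phi \in \bbJ_{3-k,1}$. If $T$ is indefinite, Lemma~\ref{la:invariants} yields a unique function $\cA(\Phi;T)$ on $\RR\times\RR_{<0}$ such that
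\[
  c(\Phi;T;Y) = \cA(\Phi;T)\big( \tr(TY), \det(TY) \big) .
\]
We use the same notation for~$E$. Put
\[
  c_0(\Phi) := \lim_{y\to\infty} y^{1-k}\, \Klim_{k,-1}(\Phi)(iy,0) ,
  \qquad
  \widetilde E_0 := \sum_{n\in\ZZ} c(E;[n,0,0];Y)\, e(nx) .
\]
As in~\cite{RR19}, the operator $V_0$ is the sum of a multiple of $\widetilde E_0$ and an indefinite part:
\begin{multline}
\label{eq:V0}
  \Phi|V_0 := \frac{\zeta(k)}{\rho_-}\, c_0(\Phi)\, \widetilde E_0
  \\
  + \sum_{\substack{T = [n,r,0] \\ n,r \in \ZZ,\ r\ne0}}\ \sum_{l \mid \gcd(n,r)} l^{k-1}\,
  \cA\big(\Phi;[0,r/l,-1]\big)\big( \tr(TY), \det(TY) \big)\, e(TX) .
\end{multline}

\begin{lemma}
\label{la:V0}
The series $E_{-1}|V_0$ is the Fourier series of $E_0$. In particular, it converges absolutely and locally uniformly to~$E_0$.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:limits} and~\eqref{eq:leading} give $c_0(E_{-1}) = \rho_-/\zeta(k)$. This settles the indices $[n,0,0]$.

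Let $r\ne0$, and choose $m>0$ with $-m \equiv n \pmod r$. Then $[n,r,0]$ is $\GL(\ZZ)$-equivalent to $[0,r,-m]$. Since $E(QZ\,\rT Q) = E(Z)$ for $Q\in\GL(\ZZ)$, the function $\cA(E;T)$ depends only on the class of~$T$. From $E_{-m} = E_{-1}|V_m$ and~\eqref{eq:Vm} we read off
\[
  c(E;[0,r,-m];Y) = \sum_{l \mid \gcd(m,r)} l^{k-1}\, c\big(E_{-1};[0,r/l,-1];Y_l\big) ,
  \qquad
  Y_l := \begin{pmatrix} l^2y/m & lv \\ lv & my' \end{pmatrix} .
\]
The matrices $[0,r/l,-1]\,Y_l$ and $[0,r,-m]\,Y$ have the same trace and the same determinant, and $\gcd(m,r) = \gcd(n,r)$. Hence
\[
  \cA(E;[n,r,0]) = \cA(E;[0,r,-m]) = \sum_{l \mid \gcd(n,r)} l^{k-1}\, \cA\big(E_{-1};[0,r/l,-1]\big) .
  \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:jacobi} and linearity, it suffices to consider $\phi = \Eharm$. Insert~\eqref{eq:inverse} into~\eqref{eq:lift}, and apply Proposition~\ref{prop:eisenstein} and Lemma~\ref{la:V0}:
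\[
  \Lift\big(\Eharm\big)
  = \frac{\zeta(k)}{\rho_-} \Big( \sum_{m\ge0} E_{-1}|V_m + \sum_{m\ge1} E_1|V_m \Big)
  = \frac{\zeta(k)}{\rho_-} \sum_{m\in\ZZ} E_m
  = \frac{\zeta(k)}{\rho_-}\, E .
\]
This is a multiple of the Fourier-Jacobi expansion of $E$, so it converges absolutely and locally uniformly. The factor $\zeta(k)/\rho_-$ is the constant in the theorem. Corollary~\ref{cor:limits} and~\eqref{eq:leading} show that $E \ne 0$. Since $\CC E \subseteq \Msk \subseteq \Mhat$, Proposition~\ref{prop:dimension} shows that these three spaces coincide. So the lift is a nonzero linear map between spaces of dimension one, and hence bijective. \qed

\subsection{Comparison of conventions}
\label{ssec:conventions}

The following list relates our definitions to those in the arXiv version of~\cite{RR19}. The proof above does not depend on it.

\begin{enumerate}[label=(\arabic*)]
\item
We read the growth condition on the sets $Y \ge \epsilon I$, as is customary. Abstract Fourier-Jacobi terms in~\cite{RR19} must also be annihilated by $\partial_\tau\partial_{\tau'} - \frac14\partial_z^2$. The terms in~\eqref{eq:inverse} have this property.

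\item
The last argument in~\eqref{eq:Vm} is printed there as $l^2\tau'$, in our notation. It has to be $m\tau'$ if $V_m$ is to multiply the index by~$m$. The series $\Eharm$ is printed with $y^{k-\frac12}$, whereas the harmonic power, which appears in the Fourier expansions there, is~$y^{k-\frac32}$. As the skew lowering operator, which enters $\RJ$ and the Casimir equation, we take a multiple of~$y^2\bbL$. Unlike the printed first order operator, it preserves holomorphy in~$z$.

\item
Both identities in~\eqref{eq:images} are stated in~\cite{RR19} and used in the proof of the main theorem there. By Proposition~\ref{prop:jacobi} they determine $\RJ$ and $\xiJ$ on $\bbJ_{3-k,1}$, and we chose the scalars in~\eqref{eq:operators} accordingly. The printed formula for $\xiJ$ is our~$\xi_0$. With $\xi_0$ in~\eqref{eq:lift}, the factor $-4\,(k-2)!$ becomes $\Gamma(k-\frac32)/\sqrt\pi$. No other factor gives an element of $\Msk$, since that space is $\CC E$ and $E_{\pm1} \ne 0$.

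\item
The limit process of index $-1$ is printed with $\ov{\Phi(Z)}$ in place of $\Phi(-\ov Z)$. That map is antilinear, although its inverse is defined to be linear. The linear map in~\eqref{eq:klim} agrees with it on terms with real Fourier coefficients, such as~$E_{-1}$.

\item
The inverse limit processes are introduced there as Fourier series, with scalars meant to give each term the corresponding term of the Jacobi form as its limit. Locally uniform limits commute with taking Fourier coefficients, so the functions in Definition~\ref{def:inverse} have this termwise property. We neither use nor confirm the printed values of the scalars.

\item
In the notation of~\cite{RR19}, our $\cA(\Phi;[0,r,-1])$ is the product $c(\Phi;0,r)\, a^\sk_k$, and $\widetilde E_0$ is $\widetilde e^{\,\sk}_{k,0}$. Our $c_0(\Phi)$ is $c(\Phi;0_{(0)},0)$, the coefficient of the term $\psi_-(\tau')$, whose Kohnen limit is~$y^{k-1}$. With this dictionary, \eqref{eq:V0} is the definition of $V_0$ given there.
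\end{enumerate}

\end{document}
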